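\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}[1]{\mathrm{E}[#1]}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The optimal $k$-assignment for arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the entries of an $m\times n$ matrix be independent, each either zero
or exponential with a rate of its own. We give closed formulas for the
Laplace transform and the expected value of the optimal $k$-assignment,
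with no condition on the rates or on the zeros.

Linusson and W\"astlund found such formulas when the zeros contain a
$(k-1)$-assignment. We also show that their formula for the expected value
and the cover formula for rates of rank one are two cases of one identity.
\end{abstract}
\maketitle

\section{Introduction}

In a matrix $M$ with $m$ rows and $n$ columns, a $k$-{\em assignment} means
$k$ entries taken from $k$ different rows and $k$ different columns. Its
{\em value} is the sum of these entries, and ${\min}_k(M)$ is the least value
that occurs. Throughout, $1\le k\le\min(m,n)$, the entries $M_{ij}$ are
independent, and $M_{ij}$ is exponential of rate $a_{ij}\in(0,\infty]$.
An entry of infinite rate is the constant zero.

Exact results began with Parisi's conjecture \cite{P98} that
\[
\m{{\min}_k(M)}=\sum_{i=1}^k\frac1{i^2}
\]
when $k=m=n$ and all rates are 1. It was proved in \cite{LW04} and
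\cite{NPS05}. A far more general result, the {\em cover formula}
\cite{LW03,W05}, gives the expected value for any set of zeros, provided that
the finite rates have the form $r_ic_j$. For rates equal to 1, the Laplace
transform was computed in small cases by Alm and Sorkin \cite{AS02}.
W\"astlund \cite{W26} recently found a recursion that gives it for all $k$,
$m$ and $n$.

Much less is known for general rates. Buck, Chan and Robbins \cite{BCR02}
showed that the expected value is a rational function of the rates. They
described the possible factors of its denominator, and gave a method of
computation but no general formula. Linusson and W\"astlund \cite{LW07}
obtained closed formulas for the expected value and the Laplace transform
when $M$ contains $k-1$ independent zeros. That hypothesis turns the problem
into one of shortest paths, for which Kulkarni \cite{K86} had given a Markov
chain; see \cite{CK90} for flows from a single source. The paper \cite{LW07}
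ends with the problem of uniting its theorem with the cover formula, for
completely arbitrary rates.

In this note we remove the hypothesis on the zeros. The main result,
Theorem~\ref{T:laplace}, writes the Laplace transform of ${\min}_k(M)$, for
all rates and all sets of zeros, as a sum over chains of covers with an
explicit polynomial weight on each chain. With $k-1$ independent zeros the
weights factor, and the formula of \cite{LW07} results. The corresponding
formula for the expected value shows that the denominator studied in
\cite{BCR02} has no repeated factor. Theorem~\ref{T:inverse} gives the
transform in a second form, as an inverse in an incidence algebra, which can be
evaluated in simply exponential time.

We begin with the expected value. Theorem~\ref{T:expected} shows that the
simple formula of \cite{LW07}, taken over a larger poset, stays valid under a
condition which covers both $k-1$ independent zeros and rates of rank one.
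Then we turn to the Laplace transform. Both sections use an
inclusion-exclusion identity that is proved in the last section.

\section{Preliminaries}

A {\em line} is a row or a column. For a set $\al$ of lines, let $S_\al$ be
the set of rows and $T_\al$ the set of columns that are not in $\al$. The
{\em rectangle} and the {\em deficiency} of $\al$ are
\[
R(\al)=S_\al\times T_\al,\qquad d(\al)=k-|\al|.
\]
The {\em rate} $I(R)$ of a set $R$ of positions is the sum of the $a_{ij}$ over
$R$. We call $\al$ a {\em cover} if $R(\al)$ contains no zero.

Write $\al\le\be$ if $S_\al\subseteq S_\be$ and $T_\al\supseteq T_\be$. With this
order the sets of lines form a Boolean lattice $\B$, whose least element
$\hat0$ is the set of all rows. Let $P$ be the subposet of covers with
$d(\al)\ge1$. For $\al\in P$ we have $0<I(R(\al))<\infty$. If there are $k-1$
independent zeros, then every member of $P$ has deficiency 1, and $P$ is the
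lattice $Q_{k,Z}$ of \cite{LW07}.

We use the incidence algebra of $P$, see \cite{S}. A function $g$ whose
diagonal values are invertible has the inverse
\begin{equation}\label{E:inverse}
g^{-1}(\al,\be)=\sum_{\al=\al_1<\dots<\al_s=\be}(-1)^{s-1}
\frac{g(\al_1,\al_2)\cdots g(\al_{s-1},\al_s)}
{g(\al_1,\al_1)\cdots g(\al_s,\al_s)}.
\end{equation}
This is \cite[Lemma 5.1]{LW07}. It holds over any commutative ring, since it is
just the geometric series for the inverse of a triangular matrix.

Each $\ga\in\B$ defines a relaxed assignment problem. Let $k_\ga$ be $k$ minus
the number of columns in $\ga$. A {\em $\ga$-assignment} is a set of
$\max(k_\ga,0)$ entries in distinct columns of $T_\ga$, with at most one entry
in each row that belongs to $\ga$. The rows of $S_\ga$ may be used any number
of times. Let $V_\ga$ be the least value of a $\ga$-assignment, so that
$V_{\hat0}={\min}_k(M)$.

To describe the dual problem, we use points
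$(\lambda,u,w)\in\R\times\R^m\times\R^n$ and the linear function
\[
\ell(\lambda,u,w)=k\lambda-\sum_i u_i-\sum_j(\lambda-w_j).
\]
A point is {\em feasible} if $w_j-u_i\le M_{ij}$ for all $i,j$. Let $K_\ga$ be
the cone of points with $0\le u_i\le\lambda$ and $0\le w_j\le\lambda$ for all
$i,j$, such that $u$ vanishes on $S_\ga$ and $w$ vanishes outside $T_\ga$. Let
$\pi_\al$ be the point where $\lambda=1$, $u$ is the indicator of the rows in
$\al$, and $w$ is the indicator of $T_\al$. The next lemma is linear
programming duality; a closely related decomposition into rectangles appears in
\cite{BCR02}.

\begin{Lemma}\label{L:dual}
Every point of $K_\ga$ can be written uniquely as $\sum_{\al\in C}y_\al\pi_\al$,
where all $y_\al>0$ and $C$ is a possibly empty chain of elements $\ge\ga$ in
$\B$. At this point
\begin{equation}\label{E:coord}
\ell=\sum_{\al\in C}d(\al)y_\al,\qquad
\max(w_j-u_i,0)=\sum_{\al\in C,\ (i,j)\in R(\al)}y_\al .
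\end{equation}
The maximum of $\ell$ over the feasible points of $K_\ga$ is $V_\ga$.
\end{Lemma}

\begin{proof}
For $0<x<\lambda$ define $\al(x)$ by $S_{\al(x)}=\{i:u_i<x\}$ and
$T_{\al(x)}=\{j:w_j>x\}$. Then $\al(x)$ increases with $x$. The required
representation, and the only one, is obtained by letting $y_\al$ be the length
of the interval where $\al(x)=\al$. This gives \eqref{E:coord}.

If $k_\ga\le0$, then $\ell\le0$ on $K_\ga$ and the maximum is $0=V_\ga$.
Otherwise the relaxed problem is a network flow problem, so $V_\ga$ is the value
of its linear relaxation. The dual of that program maximizes
$k_\ga\lambda-\sum u_i-\sum_{j\in T_\ga}v_j$ over $\lambda,u,v\ge0$, with
$u=0$ on $S_\ga$ and $\lambda-u_i-v_j\le M_{ij}$ for $j\in T_\ga$. We may require
$u_i,v_j\le\lambda$. Now put $w_j=\lambda-v_j$ for $j\in T_\ga$, and $w_j=0$ for
the other columns.
\end{proof}

For a chain $D$ in $\B$, let $V(D)$ be the maximum of $\ell$ over the feasible
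points of the cone spanned by the $\pi_\al$, $\al\in D$. In particular
$V(\emptyset)=0$. For a chain $C$ and a function $h:\R\to\R$ put
\[
\Delta_Ch=\sum_{D\subseteq C}(-1)^{|C\setminus D|}h(V(D)).
\]
We shall prove in Lemma~\ref{L:euler} that, for every outcome of $M$ and every
$\ga\in\B$,
\begin{equation}\label{E:euler}
h(V_\ga)=h(0)+\sum_{C}\Delta_Ch,
\end{equation}
where $C$ runs over the non-empty chains in $P$ whose elements are $\ge\ga$.

\section{The expected value}

For $\al\le\be$ in $P$ let
\[
f(\al,\be)=I(R(\al)\cap R(\be))=I(S_\al\times T_\be).
\]
Almost surely, different sets of non-zero entries have different sums. The set
of non-zero entries in an optimal $\ga$-assignment is then determined by the
number $V_\ga$. Let $N_\ga(S)$ count those of them that lie in a given set $S$ of
rows, and let $N_\ga=N_\ga(S_\ga)$. For $\ga\in P$ there are no zeros in $R(\ga)$,
and so $N_\ga\ge d(\ga)\ge1$.

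\begin{Thm}\label{T:expected}
For arbitrary rates and zeros,
\begin{equation}\label{E:general}
\m{{\min}_k(M)}=\sum_{\al\le\be}f^{-1}(\al,\be)\,\m{N_\be},
\end{equation}
summed over the intervals of $P$. Suppose that the rates in $R(\de)$ form a
matrix of rank one for every cover $\de$ with at most $k-2$ lines. Then
\begin{equation}\label{E:simple}
\m{{\min}_k(M)}=\sum_{\al\le\be}f^{-1}(\al,\be).
\end{equation}
\end{Thm}

\begin{proof}
Taking $h(x)=x$ in \eqref{E:euler} and grouping the chains by their least
element, we get integrable random variables $X_\de$, $\de\in P$, such that
$V_\ga=\sum_{\de\in P,\,\de\ge\ga}X_\de$ for all $\ga\in\B$.

Let $\ga\in P$ and $j\in T_\ga$, and let $\ga+j$ be $\ga$ with column $j$ added.
We use the participation argument of \cite{LW00}. Let $Y$ be the least entry
in $S_\ga\times\{j\}$, and let $V'\le\infty$ be the least value of a
$\ga$-assignment that avoids $S_\ga\times\{j\}$. Then
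$V_\ga=\min(Y+V_{\ga+j},V')$. The difference $\theta=V'-V_{\ga+j}$ is independent
of $Y$. It is non-negative, since deleting a suitable entry from a
$\ga$-assignment gives a $(\ga+j)$-assignment. Hence
\[
I(S_\ga\times\{j\})\,\m{V_\ga-V_{\ga+j}}
=I(S_\ga\times\{j\})\,\m{\min(Y,\theta)}=\Pr(Y<\theta),
\]
which is the probability that the optimal $\ga$-assignment meets
$S_\ga\times\{j\}$. On the other hand $V_\ga-V_{\ga+j}$ is the sum of the $X_\de$
with $\de\ge\ga$ and $j\in T_\de$. Summation over $j$ gives
\[
\sum_{\de\ge\ga}f(\ga,\de)\,\m{X_\de}=\m{N_\ga}.
\]
Since ${\min}_k(M)=\sum_\de X_\de$, inverting $f$ proves \eqref{E:general}.

Now assume the rank condition, and put
$\rho(\ga)=\sum_{\al\le\ga}f^{-1}(\al,\ga)$. We must show that
\begin{equation}\label{E:goal}
\sum_{\ga\in P}\rho(\ga)\,\m{N_\ga-1}=0.
\end{equation}
Let $\phi(x)=\max(x-1,0)$. For $\de\in\B$ and a set $S$ of rows, define
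\begin{equation}\label{E:G}
G_\de(S)=\sum_{\de'\in\B,\ \de'\ge\de}(-1)^{|\de\triangle\de'|}\phi(N_{\de'}(S)).
\end{equation}
For a fixed outcome of $M$ and fixed $S$, we can write
$\phi(N_{\de'}(S))=h(V_{\de'})$ with a function $h$ such that $h(0)=0$. By
\eqref{E:euler} and M\"obius inversion in $\B$, we have $G_\de(S)=0$ unless
$\de\in P$, and
\begin{equation}\label{E:N}
N_\ga-1=\sum_{\de\in P,\ \de\ge\ga}G_\de(S_\ga)\qquad(\ga\in P).
\end{equation}

Fix $\de\in P$ and $S\subseteq S_\de$. We claim that the terms of \eqref{E:G} with
$N_{\de'}(S_\de)>d(\de)$ cancel. Break all ties by a small generic increase of the
entries. Each $\de'$ then has a unique optimal assignment $\sigma$, which is also
the unique optimum of the linear relaxation. It has at most $k_\de$ entries, and
$k_\de$ is $d(\de)$ plus the number of rows in $\de$. So if
$N_{\de'}(S_\de)>d(\de)$, then $\sigma$ misses some row of $\de$. Let $i$ be the
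first such row. Adding $i$ to $\de'$, or removing it, imposes or drops a
constraint that is slack at $\sigma$, and so leaves $\sigma$ optimal. This is a
sign-reversing involution on the terms in question, and the claim follows.

If $d(\de)=1$, the remaining terms vanish. If $d(\de)\ge2$, the rates in $R(\de)$
have the form $r_ic_j$. Condition on the entries outside $R(\de)$ and on the
values of the column minima of $R(\de)$. Since the rows of $S_\de$ are
unrestricted, this determines, for every $\de'\ge\de$, the columns in which the
optimal $\de'$-assignment meets $R(\de)$. The minima lie in independently chosen
rows, each of which is in $S$ with probability
\[
x=I(S\times T_\de)/I(R(\de)).
\]
Thus $N_{\de'}(S)$ is conditionally binomial with parameters $l=N_{\de'}(S_\de)$
and $x$. The conditional mean of $\phi(N_{\de'}(S))$ is $lx-1+(1-x)^l$, a
polynomial of degree at most $l$ that is divisible by $x^2$. Only $l\le d(\de)$
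contributes. We conclude that $\m{G_\de(S)}=q_\de(x)$, where the polynomial
$q_\de$ does not depend on $S$ and lies in the span of $x^2,\dots,x^{d(\de)}$.

Keep $\de$ with $d(\de)\ge2$, and let $x_\ga=f(\ga,\de)/I(R(\de))$ for
$\ga\le\de$. For $0\le l\le d(\de)-1$, draw $l$ rows from $S_\de$, independently
and with probabilities proportional to $r_i$. Adding them to $\de$ gives a member
$\be$ of $P$. We have $\ga\le\be$ exactly when $\ga\le\de$ and none of these rows
is in $S_\ga$, and then $f(\ga,\be)=f(\ga,\de)$. By the definition of $\rho$,
$\sum_{\ga\le\be}\rho(\ga)f(\ga,\be)=1$. Averaging over $\be$ gives
\[
I(R(\de))\sum_{\ga\le\de}\rho(\ga)\,x_\ga(1-x_\ga)^l=1.
\]
Subtracting consecutive equations, we get
$\sum_{\ga\le\de}\rho(\ga)x_\ga^2(1-x_\ga)^l=0$ for $0\le l\le d(\de)-2$. Hence
$\sum_{\ga\le\de}\rho(\ga)q_\de(x_\ga)=0$. Together with \eqref{E:N}, this proves
\eqref{E:goal}.
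\end{proof}

\begin{Remark}
With $k-1$ independent zeros the rank condition is empty, and \eqref{E:simple} is
\cite[Theorem 3.1]{LW07}.

Suppose instead that all finite rates are $r_ic_j$. Let $r(S)$ and $c(T)$ denote
sums of weights. Then $f(\al,\be)=r(S_\al)c(T_\be)$, so
\[
f^{-1}(\al,\be)=\frac{\mu(\al,\be)}{r(S_\be)c(T_\al)},
\]
where $\mu$ is the M\"obius function of $P$. Give the lines independent
exponential lifetimes, of rates $r_i$ and $c_j$. Let $\omega(x,y)$ consist of the
rows that have died by time $x$ and the columns that have died by time $y$. Then
\[
\frac1{r(S_\be)c(T_\al)}=\int_0^\infty\!\!\int_0^\infty
\Pr\bigl(\omega(x,y)\subseteq\al\cap\be\bigr)\,dx\,dy.
\]
The members of $P$ that contain a given set $\omega$ form a convex subposet. If
it is non-empty, the sum of $\mu$ over its intervals, which equals
$\sum_C(-1)^{|C|-1}$ over its non-empty chains, is 1. To see this, delete the
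lines of $\omega$, replace $k$ by $k-|\omega|$, and apply \eqref{E:euler} with
$\ga=\hat0$ and $h$ the indicator of $x>0$. So \eqref{E:simple} is the expected
area of the region where $\omega(x,y)$ is contained in a cover with $k-1$ lines.
This is the cover formula, in the probabilistic form of \cite{LW03}.
\end{Remark}

\section{The Laplace transform}

We now make no assumption on the rates, and compute
\[
L(t)=\m{e^{-t\,{\min}_k(M)}},\qquad t\ge0.
\]
Let $C$ be a chain $\al_1<\dots<\al_s$ in $P$, and write $R_l=R(\al_l)$ and
$d_l=d(\al_l)$. The rectangles $R_l$ that contain a given position are
consecutive. For $0\le p<q\le s$, let the {\em cell} $pq$ be the set of positions
that lie in $R_{p+1},\dots,R_q$ and in no other $R_l$. Let $I_{pq}$ be its rate,
and put
\[
b_{pq}=\begin{cases}
I_{pq}, & q>p+1,\\
I_{pq}-I(R_q)-d_qt, & q=p+1.
\end{cases}
\]

Regard $pq$ as an edge directed from $p$ to $q$ on the vertex set
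$\{0,\dots,s\}$, and let $\chi_{pq}\in\R^s$ be the indicator of $\{p+1,\dots,q\}$.
A set of these vectors is a basis exactly when the edges form a spanning tree,
and then its determinant is $\pm1$. Each spanning tree $\tau$ therefore carries a
unique integer {\em flow} $z$ with
\[
\sum_{pq\in\tau}z_{pq}\chi_{pq}=(d_1-1,\dots,d_s-1).
\]
Call $\tau$ {\em admissible} if $z\ge0$ on all its edges, and $z\ge1$ on those
that point towards the root $0$. These are the strongly feasible trees of the
network simplex method \cite{C76}. The {\em weight} of the chain is
\[
W(C,t)=\sum_{\tau\ \mathrm{admissible}}\ \prod_{pq\in\tau}b_{pq}.
\]

\begin{Thm}\label{T:laplace}
Let the entries of $M$ be independent, each either zero or exponential with an
arbitrary positive rate. Then
\begin{equation}\label{E:laplace}
L(t)=1+\sum_{C}\frac{W(C,t)}{\prod_{\al\in C}\bigl(I(R(\al))+d(\al)t\bigr)},
\end{equation}
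where $C$ runs over the non-empty chains in $P$.

The weight can also be read off from a determinant. For $p<q$ put
$x_{pq}=x_{p+1}\cdots x_q$ and
\[
\kappa(q,p)=\frac{b_{pq}}{1-x_{pq}},\qquad
\kappa(p,q)=\frac{b_{pq}\,x_{pq}}{1-x_{pq}}.
\]
Let $H$ be the $s\times s$ matrix with
$H_{pp}=\sum_{0\le q\le s,\,q\ne p}\kappa(p,q)$ and $H_{pq}=-\kappa(p,q)$ for
$p\neq q$. Then $W(C,t)$ is the coefficient of $x_1^{d_1-1}\cdots x_s^{d_s-1}$ in
the power series $\det H$.
\end{Thm}

\begin{proof}
By the directed matrix-tree theorem \cite[Section 5.6]{S}, $\det H$ is the sum,
over spanning trees rooted at $0$, of the product of
$\kappa(\text{child},\text{parent})$ over the edges. Expanding the geometric
series gives the second statement.

For the first, apply \eqref{E:euler} with $\ga=\hat0$ and $h(x)=e^{-tx}$. It is
enough to show that $\m{\Delta_Ch}$ is the term of $C$ in \eqref{E:laplace}.
Identify $C$ with $\{1,\dots,s\}$, and let $Y_{pq}$ be the least entry in the
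cell $pq$. These are independent exponential variables of rates $I_{pq}$. Empty
cells impose no constraint and have rate 0, and we leave them out. By
\eqref{E:coord}, $V(D)$ is the maximum of $d\cdot y$ over the face of the polytope
\[
\Pi=\{y\in\R^s:\ y\ge0,\ \ \chi_{pq}\cdot y\le Y_{pq}\text{ for all cells }pq\}
\]
on which $y_l=0$ for all $l\notin D$.

We first perturb the objective. Take $0<s\ep<\theta<1$, and replace $d_l$ by
$d'_l=d_l-\theta+(s+1-l)\ep$. For a spanning tree $\tau$ write
$d'=\sum_{pq\in\tau}z'_{pq}\chi_{pq}$. Suppose that removing the edge $pq$ cuts off
the vertex set $U$ from the root. The flow on $pq$ is, up to sign, the net inflow
to $U$. Passing from $z$ to $z'$ increases the net inflow by $\ep$ at each of
$1,\dots,s$, and by a further $1-\theta$ at $s$. Therefore
\[
z'_{pq}=z_{pq}\pm\bigl(\ep|U|+(1-\theta)\mathbf 1_{s\in U}\bigr),
\]
with the minus sign when $pq$ points towards the root. The quantity in brackets
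lies strictly between 0 and 1. So no $z'_{pq}$ vanishes, and all of them are
positive if and only if $\tau$ is admissible.

By a {\em basis} we mean a set $B$ of cells and a set $A\subseteq\{1,\dots,s\}$
such that the vectors $\chi_{pq}$, $pq\in B$, and $\chi_{l-1,l}$, $l\in A$, are $s$
linearly independent vectors. It determines a point $y$ by the equations
$\chi_{pq}\cdot y=Y_{pq}$ for $pq\in B$ and $y_l=0$ for $l\in A$. Almost surely no
other constraint is tight at $y$. So the vertices of $\Pi$ correspond to the
bases with $y\in\Pi$. Write
\[
d'=\sum_{pq\in B}z'_{pq}\chi_{pq}+\sum_{l\in A}z'_l\chi_{l-1,l}.
\]
Such a vertex is the unique maximizer of $d'\cdot y$ on the face of $D$ exactly
when $C\setminus D\subseteq A$, all $z'_{pq}$ are positive, and $z'_l<0$ for
$l\in A\cap D$. If all $z'_{pq}$ are positive, the total coefficient of
$e^{-td'\cdot y}$ in $\Delta_Ch$ is therefore
\[
\prod_{l\in A}\bigl(\mathbf 1_{z'_l<0}-1\bigr)
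=(-1)^{|A|}\prod_{l\in A}\mathbf 1_{z'_l>0}.
\]
Thus the bases that contribute are those whose tree is admissible, and each has
the sign $(-1)^{|A|}$.

For a fixed basis, change variables from $(Y_{pq})_{pq\in B}$ to
$(y_l)_{l\notin A}$. The Jacobian is 1. A cell in $B$ contributes the density
$I_{pq}\exp(-I_{pq}\,\chi_{pq}\cdot y)$, and any other cell contributes the
probability $\exp(-I_{pq}\,\chi_{pq}\cdot y)$. Since
$\sum I_{pq}\chi_{pq}=(I(R_1),\dots,I(R_s))$, integration over $y_l>0$ gives
\[
\m{\mathbf 1_{y\in\Pi}\,e^{-td'\cdot y}}
=\frac{\prod_{pq\in B}I_{pq}}{\prod_{l\notin A}(I(R_l)+d'_lt)}.
\]
Put these terms over the common denominator $\prod_{l=1}^s(I(R_l)+d'_lt)$. An edge
$(l-1,l)$ of an admissible tree comes either from $B$, with the factor $I_{l-1,l}$,
or from $A$, with the factor $-(I(R_l)+d'_lt)$. Adding the two and letting
$\theta\to0$, we get $b_{l-1,l}$. The numerator tends to $W(C,t)$, and bounded
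convergence completes the proof.
\end{proof}

\begin{Remark}
If all $d_l=1$, the flow is zero, and a tree is admissible when each vertex $q\ge1$
has a parent $p<q$. Then
\[
W(C,t)=\prod_{q=1}^s\sum_{p<q}b_{pq}
=(-1)^s\,t\prod_{q=1}^{s-1}\bigl(f(\al_q,\al_{q+1})+t\bigr).
\]
So with $k-1$ independent zeros, \eqref{E:laplace} and \eqref{E:inverse} give
\[
L(t)=1-t\sum_{\al\le\be}f_t^{-1}(\al,\be),\qquad f_t(\al,\be)=f(\al,\be)+t.
\]
Theorem 4.1 of \cite{LW07} is the partial fraction expansion of this function.
\end{Remark}

\begin{Cor}\label{C:mean}
For arbitrary rates and zeros,
\[
\m{{\min}_k(M)}=-\sum_C\frac{W'(C,0)}{\prod_{\al\in C}I(R(\al))},
\]
where $W'$ is the derivative with respect to $t$. In particular, the denominator
of this rational function of the rates divides $\prod_{\al\in P}I(R(\al))$, and has
no repeated factor.
\end{Cor}

\begin{proof}
At $t=0$ the function $h$ is constant, so $\Delta_Ch=0$ and $W(C,0)=0$ for every
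non-empty chain. Now differentiate \eqref{E:laplace}. The rectangles of $P$ are
distinct and non-empty, so no two of the linear forms $I(R(\al))$ are proportional.
\end{proof}

\begin{Example}\label{X:two}
Let $k=2$, with no zeros. The poset $P$ consists of the rows $i$, the empty set and
the columns $j$, with $i<\emptyset<j$. Let $A$ be the total rate. Let $A_i$, $A^j$
and $A_i^j$ be the rates that remain after deleting row $i$, column $j$, or both.
The chains through $\emptyset$ have the weights
\begin{gather*}
W(\emptyset)=-2t,\qquad W(i<\emptyset)=t(A_i+2t),\qquad W(\emptyset<j)=t(A^j+2t),\\
W(i<\emptyset<j)=-t(A_i^j+t)(A-a_{ij}+2t).
\end{gather*}
Put $D_{ij}=AA_i^j-A_iA^j=Aa_{ij}-(A-A_i)(A-A^j)$. Comparing
Corollary~\ref{C:mean} with \eqref{E:inverse}, we find
\[
\m{{\min}_2(M)}-\sum_{\al\le\be}f^{-1}(\al,\be)
=\sum_{i,j}\frac{(A-a_{ij})D_{ij}}{A^2A_iA^j}
=-\sum_{i,j}\frac{D_{ij}^2}{A^3A_iA^j}.
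\]
The last step uses $A-a_{ij}=A_i+A^j-(A_iA^j+D_{ij})/A$, and the fact that the rows
and columns of $(D_{ij})$ sum to zero. So in this case \eqref{E:simple} holds only
when the rates have rank one.
\end{Example}

The number of chains grows factorially. As in \cite{LW07}, it is better for
computation to have an inverse in the incidence algebra. We can get one by enlarging
the ring of coefficients, using the standard encoding of spanning trees by
anticommuting variables. Here we take all rates finite. Zeros are recovered by
letting rates tend to infinity.

Let $\Lambda$ be the even part of the exterior algebra on
$\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m$. It is a commutative ring. For $x\in\R^m$ put
$\langle x\rangle=(\sum x_i\xi_i)(\sum x_i\eta_i)$, and let $e_1,\dots,e_m$ be the unit
vectors. With $\Omega=\langle e_1\rangle\cdots\langle e_m\rangle$ we have
\begin{equation}\label{E:det}
\langle x^1\rangle\cdots\langle x^m\rangle=\det(x^1,\dots,x^m)^2\,\Omega.
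\end{equation}
Define a $\Lambda$-valued function on the intervals of $P$ by
\[
F(\al,\be)=\begin{cases}
I(R(\al))+d(\al)t, & \be=\al,\\
-1, & \be\text{ is $\al$ with one row removed},\\
-\displaystyle\sum_{\substack{i,i'\in S_\al\\ i<i'}}
a_{ij}a_{i'j}\langle e_i-e_{i'}\rangle, & \be\text{ is $\al$ with column $j$ added},\\
0, & \text{otherwise}.
\end{cases}
\]
If $\al$ consists of $k-1$ rows, $i_0=\min S_\al$, and $\be$ consists of columns only, put
\[
\Phi(\al)=\prod_{i\in S_\al\setminus\{i_0\}}\langle e_i-e_{i_0}\rangle,\qquad
\Psi(\be)=\sum_{\substack{U\subseteq T_\be\\|U|=d(\be)}}\ \prod_{j\in U}\
\sum_{i=1}^m a_{ij}\langle e_i\rangle .
\]

\begin{Thm}\label{T:inverse}
For arbitrary finite rates,
\[
L(t)\,\Omega=\sum_{\al,\be}\Phi(\al)\,F^{-1}(\al,\be)\,\Psi(\be),
\]
where $\al$ runs over the sets of $k-1$ rows and $\be$ over the sets of at most $k-1$
columns.
\end{Thm}

A change of variables of the kind used below, from costs to a dual solution and a
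tree, is the starting point of Mordant's central limit theorem for uniform costs
\cite{M26}. Trees in which the columns have degree two are studied in \cite{CSS26}.

\begin{proof}
Take $0<m\ep<\theta<1/2$. Consider the program that minimizes $\sum M_{ij}x_{ij}$ over
$x\ge0$ with row sums at most $1-\ep$, column sums at most 1, and total $k-\theta$. We
first determine its vertices.

For a vertex $x$, let $\al$ be the set of saturated rows, $\be$ the set of saturated
columns, and $\tau$ the support. There are unsaturated lines of both kinds. Contract
the unsaturated rows to a {\em source} and the unsaturated columns to a {\em sink}. In
the resulting bipartite multigraph $\tau$ is a forest, since $x$ could be moved in both
directions along a cycle. The net supply of a set of nodes that contains $p$ saturated
rows, but not the source, is congruent modulo 1 to $\theta-p\ep$ or $-p\ep$, according
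as the set contains the sink or not. It follows that this supply vanishes only for the
empty set. Hence $\tau$ is a spanning tree, with $|\al|+|\be|+1$ edges.

Every $x_{ij}$ is less than 1. So each column of $\be$ has at least two edges, and the
sink, which receives $k-\theta-|\be|$, has at least $k-|\be|$. This gives
$|\al|\ge k-1$. But $|\al|(1-\ep)\le k-\theta$ gives $|\al|\le k-1$. Therefore
$|\al|=k-1$, each column of $\be$ has exactly two edges, and the sink has exactly
$k-|\be|$.

Conversely, take any tree with these degrees, and root it at the sink. Below a row node,
including that node, there are $p$ row nodes and $p-1$ columns for some $1\le p\le k$. So
the edge to its parent carries $1-p\ep$, or $1-\theta+(k-p)\ep$ if the source is among these
nodes. Both numbers lie in $(1/2,1)$. The other edge at a column of $\be$ carries the
positive remainder, and the source supplies less than $1-\ep$ in all. Hence the tree comes
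from a vertex if and only if the edges at the sink lie in distinct columns. Call such a
triple $(\al,\be,\tau)$ {\em good}. The good triples do not depend on $\ep$ and $\theta$.

These vertices are non-degenerate. The dual solution of a good triple is given by
$u_i=0$ for $i\notin\al$, $w_j=\lambda$ for $j\notin\be$, and $w_j-u_i=M_{ij}$ on $\tau$. The
vertex is optimal exactly when $u\ge0$, all $w_j\le\lambda$, and $(\lambda,u,w)$ is feasible.
Almost surely this happens for exactly one good triple. The condition does not involve
$\ep$ or $\theta$, so on letting them tend to zero we get
$\ell(\lambda,u,w)={\min}_k(M)$ for that triple.

Since $w_j>u_i$ on $\tau$, the optimal point is in $K_{\hat0}$. Almost surely the numbers
$u_i$ for $i\in\al$, and $w_j$ for $j\in\be$, are distinct and lie in $(0,\lambda)$. So the
chain $C$ of Lemma~\ref{L:dual} goes from $\al$ to $\be$, changing one line at a time. When a
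column is added, both of its rows in $\tau$ are already outside the cover. As $\tau$ has no
cycle, the columns added so far never outnumber the rows removed, and so $C$ lies in $P$.
The map from $(y_\ga)_{\ga\in C}$ to the entries in $\tau$ is unimodular. Integrating as in
the previous proof, with \eqref{E:coord}, we see that the triple and the chain contribute
\begin{equation}\label{E:term}
\frac{\prod_{(i,j)\in\tau}a_{ij}}{\prod_{\ga\in C}\bigl(I(R(\ga))+d(\ga)t\bigr)}
\end{equation}
to $L(t)$.

Finally expand $\Phi(\al)F^{-1}(\al,\be)\Psi(\be)$ by \eqref{E:inverse}. A term chooses a
chain of single steps, two available rows for each added column, and one row for each of
$d(\be)$ further columns. It equals \eqref{E:term} times a product of
$(m-k)+|\be|+d(\be)=m$ brackets. By \eqref{E:det} this product is $\Omega$ if the chosen
entries form a spanning tree of the contracted graph, and 0 otherwise. The terms that remain
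are exactly those found above.
\end{proof}

\begin{Remark}
All terms \eqref{E:term} are positive. Since $|P|\le2^{m+n}$ and $\dim\Lambda\le4^m$,
back substitution computes $L(t)$ in $2^{O(m+n)}$ arithmetic operations. One should not expect
a polynomial bound. For $k=m=n$, the leading coefficient $\lim_{t\to\infty}t^kL(t)$ is the
permanent of $(a_{ij})$.
\end{Remark}

\section{A lemma}

It remains to prove \eqref{E:euler}. We use the existence of the Euler characteristic
\cite[Section I.7]{B02} in the following form. If a finite linear combination
$\sum c_\nu\mathbf 1_{K_\nu}$ of indicators of closed convex sets is identically zero, then the
sum of the $c_\nu$ with $K_\nu\ne\emptyset$ is zero. A similar use of a triangulated space of
prices, for a different problem, appears in \cite{DFM26}.

\begin{Lemma}\label{L:euler}
The identity \eqref{E:euler} holds for every function $h$, every $\ga\in\B$, and every
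non-negative matrix $M$ that vanishes where the rate is infinite.
\end{Lemma}

\begin{proof}
For a chain $D$, let $K(D)$ be the closed cone spanned by the $\pi_\al$, $\al\in D$. By
Lemma~\ref{L:dual}, $K_\ga$ is the disjoint union of the relative interiors of the cones $K(C)$,
where $C$ runs over all chains of elements $\ge\ga$ in $\B$, the empty chain included. These
cones are simplicial, so inclusion-exclusion gives
\[
\mathbf 1_{K_\ga}=\sum_C\sum_{D\subseteq C}(-1)^{|C\setminus D|}\mathbf 1_{K(D)}.
\]
Multiply by the indicator of the closed convex set of feasible points with $\ell\ge x$. This
set meets $K_\ga$ exactly when $V_\ga\ge x$, and it meets $K(D)$ exactly when $V(D)\ge x$. Taking
Euler characteristics, we get
\[
h(V_\ga)=\sum_C\Delta_Ch
\]
when $h$ is the indicator of $[x,\infty)$. Only finitely many values of $h$ are involved, so the
same holds for every $h$ by linearity.

The empty chain contributes $h(0)$. Suppose that $C$ contains some $\al\notin P$. If $R(\al)$
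contains a zero, then feasibility forces $y_\al=0$. If $d(\al)\le0$, then by \eqref{E:coord}
setting $y_\al=0$ preserves feasibility and does not decrease $\ell$. In both cases
$V(D)=V(D\setminus\{\al\})$ for all $D\subseteq C$, and so $\Delta_Ch=0$. Only the chains in $P$
remain.
\end{proof}

\begin{Remark}
In Example~\ref{X:two}, the right hand side of \eqref{E:simple} is an upper bound for the
expected value, with equality exactly under the rank condition of Theorem~\ref{T:expected}. We
have not been able to decide whether the same is true for every $k$ and every set of zeros.
\end{Remark}

\end{document}
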